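\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P^1}
\newcommand\sA{\mathcal A}
\newcommand\sC{\mathcal C}
\newcommand\sD{\mathcal D}
\newcommand\sE{\mathcal E}
\newcommand\sF{\mathcal F}
\newcommand\sG{\mathcal G}
\newcommand\sH{\mathcal H}
\newcommand\sK{\mathcal K}
\newcommand\sL{\mathcal L}
\newcommand\sM{\mathcal M}
\newcommand\sN{\mathcal N}
\newcommand\sO{\mathcal O}
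\newcommand\sQ{\mathcal Q}
\newcommand\sU{\mathcal U}
\newcommand\ft{\mathfrak t}
\newcommand\fg{\mathfrak g}
\newcommand\fm{\mathfrak m}
\newcommand\Clog{\CC^{\log}}
\newcommand\tA{\tilde\sA^{\log}}
\newcommand\Oe{\sO^{\mathrm E}}
\newcommand\tO{\tilde\sO^{\mathrm E}}
\newcommand\tDR{\widetilde{\operatorname{DR}}}
\newcommand\EDR{\tDR{}^{\mathrm E}}
\newcommand\eDR{\operatorname{DR}^{\mathrm E}}
\newcommand\Db{\mathbf D^{\mathrm b}}
\newcommand\lt{\otimes^{\mathrm L}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\sRHom{\mathrm R\underline{\operatorname{Hom}}}
\newcommand\RG{\mathrm R\Gamma}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Kos{\operatorname{Kos}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\gr{\operatorname{gr}}
\newcommand\sa{{\mathrm{sa}}}
\newcommand\pf{\iota_\bullet}

\title[Irregular Riemann--Hilbert for logarithmic D-modules]{The irregular Riemann--Hilbert correspondence for logarithmic D-modules}
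\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an enhanced de Rham functor for D-modules on a smooth, possibly idealized, analytic log variety. It takes values in graded enhanced sheaves on the Kato--Nakayama space. We show that it is fully faithful on holonomic complexes, with no regularity assumption. More precisely, a coherent complex has constructible image if and only if it is holonomic on each log stratum, and the functor is an equivalence between these complexes and the constructible ones. This class is larger than the holonomic class of Koppensteiner and Talpo, as it allows irregular singularities along the boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A connection with logarithmic poles carries more information than its monodromy. On the affine line with boundary $\{t=0\}$ the modules $\sO t^{\lambda+1}\subset\sO t^\lambda$ agree away from the origin, but they are not isomorphic. Building on work of Kato and Nakayama \cite{KN}, Ogus \cite{Og} found topological objects that classify all log connections on a smooth log variety $X$ (see \cite{Ac} for the algebraic version). They are sheaves on the Kato--Nakayama space $\tau\colon X_{\log}\to X$, graded by $\Lambda=\CC\otimes\overline M{}^{\mathrm{gp}}_X$, with an action of a graded monoid algebra $\Clog_X$.

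Koppensteiner and Talpo \cite{KT} introduced holonomic logarithmic D-modules and asked whether this correspondence extends to the regular ones among them. Koppensteiner \cite{Ko} constructed a logarithmic de Rham functor $\tDR_X$. His main results are that $\tDR_X$ sends holonomic complexes to complexes with finitely generated stalks, and that it respects duality.

The functor $\tDR_X$ does not determine an irregular module, even when the log structure is trivial. In that case D'Agnolo and Kashiwara \cite{DK} obtained a fully faithful functor by replacing sheaves with enhanced ind-sheaves. Its image was described by Mochizuki \cite{Mo} and Ito \cite{It1}. In this paper we prove the corresponding theorem for all smooth idealized analytic log varieties, whose underlying spaces may be singular and non-reduced.

\subsection{The enhanced logarithmic de Rham functor}

We call a coherent $\sD_X$-module \emph{stratumwise holonomic} if its restriction to each log stratum is holonomic. Holonomic modules have this property. So does the module generated by $e^{1/t}$ on the log line, which is not holonomic and for which the stalks of $\tDR_X$ are not finitely generated (Example~\ref{ex:exp}).

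In Section~\ref{sec:sheaves} we construct an enhanced version $\tO_X$ of Ogus's structure sheaf, and we set
\[
 \EDR_X(\sM)=(\omega_X\otimes_{\sO_X}\sM)\lt_{\sD_X}\tO_X .
\]
We also define \emph{constructible} complexes of enhanced $\Clog_X$-modules (Definition~\ref{def:constr}). Over each stratum their homogeneous pieces are $\CC$-constructible, with monodromy prescribed by the degree, and the degrees of their stalks and costalks are bounded in opposite directions. The finiteness theorem then holds for the larger class of modules, in a stronger form and with a converse.

\begin{Theorem*}
Let $\sM\in\Db_{\mathrm{coh}}(\sD_X)$. Then $\EDR_X(\sM)$ is constructible if and only if $\sM$ is stratumwise holonomic. In this case its stalks are finitely generated over those of $\Clog_X$.
\end{Theorem*}

Our main result says that $\sM$ is determined by this complex and that all constructible complexes occur.

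\begin{Theorem*}
Let $X$ be a smooth idealized analytic log variety. Then
\[
 \EDR_X\colon\Db_{\mathrm{sh}}(\sD_X)\longrightarrow\mathbf E^{\mathrm b}_{\mathrm c}(\Clog_X)
\]
is an equivalence between stratumwise holonomic complexes and constructible complexes. In particular it is fully faithful on holonomic complexes.
\end{Theorem*}

These are Theorems~\ref{thm:fin} and~\ref{thm:RH}. We do not discuss duality, and we do not characterize the image of the smaller holonomic subcategory.

\subsection{Pushforward and lattices}

The proofs use the theorem of D'Agnolo and Kashiwara as an input. We embed $X$ locally in a manifold and push forward all twists $\sM t^\lambda$ to ordinary D-modules. The residues of $\sM$ control the behaviour of these D-modules along each stratum, and this reduces full faithfulness to a single stratum.

Essential surjectivity needs a further argument, because a meromorphic holonomic module on a stratum need not have a stratumwise holonomic extension to its closure. The obstruction is of the kind studied by Maisonobe \cite{Ma} under the name of slopes. In Proposition~\ref{prop:lattice} we use Sabbah's functional equations \cite{Sa} to show that constructibility removes it.

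Several of the tools have earlier sources. Adjoining logarithms to compute nearby cycles is the method of \cite{Be}. For normal crossings divisors, Wu and Zhou \cite{WZ} and Wu \cite{Wu1} study the ungraded log de Rham complexes of lattices in holonomic modules, and we specialize the modules $\sD[s]f^s$ as in \cite{WZ,BVWZ}. Wu \cite{Wu2} uses a logarithmic Artin--Rees lemma to compare nearby cycles along log strata for regular modules. Hepler and Hohl \cite{HH} study nearby cycles of irregular modules along one function by means of enhanced ind-sheaves.

\subsection{Conventions}

Varieties are complex analytic, and log structures are fine and saturated. We follow the notation of \cite{Ko}. Bounded means locally bounded on $X$. A complex is called coherent, holonomic or stratumwise holonomic if it is bounded and its cohomology sheaves have that property. We regard derived categories as stable $\infty$-categories, so that their objects can be glued along open covers of $X$. A \emph{finite extension} of some objects is an object with a finite filtration whose graded pieces are among them.

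\section{Logarithmic D-modules}

\subsection{Local models}

Every point of $X$ has a neighbourhood isomorphic to a neighbourhood of the origin in $\CC^d\times(\operatorname{Spec}R)^{\mathrm{an}}$. Here $R=\CC[P]/(K)$ for a sharp monoid $P$ and an ideal $K\subset P$. We call such a neighbourhood a \emph{local model}. In this section and the next, $X$ is a local model.

Put $L=P^{\mathrm{gp}}$, and let $\ft$ be the dual of $L_\CC$. The abelian Lie algebra $\fg=\CC^d\oplus\ft$ acts on $\sO_X$, by constant vector fields and by $\theta(t^p)=\langle\theta,p\rangle t^p$. We have $\sD_X=\sO_X\otimes\Sym\fg$. The right module $\sM^r=\omega_X\otimes\sM$ is $\sM$ with the action of $\fg$ negated. For $\lambda\in L_\CC$ the \emph{twist} $\sM(\lambda)=\sM t^\lambda$ is $\sM$ with $\theta\in\ft$ acting by $\theta+\langle\theta,\lambda\rangle$. Multiplication by $t^p$, for $p\in P$, is a natural morphism $\sM(p)\to\sM$.

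Fix nonzero generators $p_1,\dots,p_m$ of $P$. The functions $z_i=t^{p_i}$ give a closed embedding $\iota\colon X\to W$ into an open subset of $\CC^d\times\CC^m$, which we give the trivial log structure. The action of $\fg$ extends to $W$, and $\sD_X$ is a quotient of $\sU=\sO_W\otimes\Sym\fg$. Both are noetherian sheaves of rings \cite[Appendix]{Ka2}.

By a \emph{face} we mean a face $F$ of $P$ disjoint from $K$. We put
\[
 I_F=\{i:p_i\notin F\},\quad J_F=(z_i:i\in I_F),\quad p_F=\sum_{i\notin I_F}p_i,\quad f_F=\prod_{i\notin I_F}z_i .
\]
Let $W_F\subset W$ and $Z_F\subset X$ be defined by $J_F$, and let $X_F=\{f_F\ne0\}\subset X$. The log strata are the manifolds $S_F=Z_F\cap X_F$. The set $X_F$ is the union of the $S_G$ with $G\supseteq F$.

Let $F_\CC$ be the span of $F$, let $\Lambda_F=L_\CC/F_\CC$, and let $\ft_F\subset\ft$ be the dual of $\Lambda_F$. As $F$ is a face,
\begin{equation}\label{eq:sharp}
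 \text{some $v\in\ft_F$ takes positive integer values on all $p_i$ with $i\in I_F$.}
\end{equation}
We give $Z_F$ the induced idealized log structure. Then $\sD_{Z_F}=\sD_X/J_F\sD_X$, and $\ft_F$ is central in this ring. The generalized eigenvalues of $\ft_F$ on a $\sD_{Z_F}$-module are elements of $\Lambda_F$, which we call its \emph{weights}. We write $Y_F$ for the same space with its own toric log structure, so that $\sD_{Y_F}=\sD_{Z_F}/(\ft_F)$.

The Rees ring of the two-sided ideal $J_F\sD_X$ has noetherian stalks, since its associated graded for the order filtration does. So the Artin--Rees lemma holds. For coherent modules $\sM'\subset\sM$ it gives the first of the following facts, and the second is immediate.
\begin{enumerate}[label=(A\arabic*)]
\item Locally, $\sM'/J_F\sM'$ is a subquotient of $\sM/J_F^k\sM$ for large $k$.
\item $J_F^k\sM/J_F^{k+1}\sM$ is a quotient of a finite sum of modules $(\sM/J_F\sM)(q)$, where each $q$ is a sum of $k$ elements $p_i$ with $i\in I_F$.
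\end{enumerate}
Finally, $\Kos_F(\sM)=[\dots\to\bigoplus_{i\in I_F}\sM(p_i)\to\sM]$ denotes the Koszul complex of the $z_i$, $i\in I_F$. It represents $\sO_{W_F}\lt_{\sO_W}\sM$.

\subsection{Stratumwise holonomic modules}

A coherent module $\sM$ is holonomic in the sense of \cite{KT} if $\dim\Ch(\sM)|_S\le\dim S$ for each stratum $S$.

\begin{Definition}
A coherent $\sD_X$-module $\sM$ is \emph{stratumwise holonomic} if $\sM/J_F\sM$ is holonomic on $S_F$ for each face $F$.
\end{Definition}

This condition does not depend on the model, so it makes sense on any $X$. Holonomic modules satisfy it, because $\Ch(\sM/J_F\sM)\subseteq\Ch(\sM)$.

\begin{Example}\label{ex:exp}
On the log line let $\sM=\sD_X/\sD_X(t\theta+1)=\sO_X[t^{-1}]e^{1/t}$, where $\theta=t\partial_t$. It is stratumwise holonomic, since $\sM/t\sM=0$. It is not holonomic, since its characteristic variety contains the whole fibre over the origin. In degree $\lambda$ the stalk of $\tDR_X(\sM)$ over the origin is given by the operator $\theta+\lambda-t^{-1}$ on $\CC\{t\}[t^{-1}][\log t]$. On $\CC\{t\}[t^{-1}]$ this operator is injective with cokernel of dimension one \cite{Ml2}. So the stalk is nonzero in every degree $\lambda\in\CC$, and it is not finitely generated.
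\end{Example}

The two notions are not distinguished in \cite[Lemmas~4.6 and~7.1]{Ko}. We therefore prove the properties that we need directly.

A $\sD_X$-module is \emph{elementary of type $F$} if it is a twist $\sN(\lambda)$ of a coherent $\sD_{Y_F}$-module $\sN$ which is holonomic on $S_F$. No condition is imposed along $Z_F\setminus S_F$.

\begin{Lemma}\label{lem:serre}
Stratumwise holonomic modules are stable under twists, extensions and coherent subquotients. If such a module is supported on $Z_F$, then locally it is a finite extension of elementary modules of type $F$.
\end{Lemma}

\begin{proof}
The first statement follows from (A1) and (A2). For the second we may assume, by the Nullstellensatz, that $J_F\sM=0$. Each $\theta\in\ft_F$ then acts as an endomorphism of $\sM$, and it suffices to show that locally it has a minimal polynomial.

Over $S=S_F$ the variety $\Ch(\sM)\subset T^*\underline S\times\Lambda_F$ is conic and involutive \cite{Ga}. The functions on $\Lambda_F$ are Poisson central. So the general fibre of a component over its image in $\Lambda_F$ is involutive in $T^*\underline S$ and has dimension at least $\dim S$. The image is therefore a point, necessarily $0$. Thus $\sM|_S$ is a coherent and holonomic $\sD_{\underline S}$-module, and $\theta$ has a minimal polynomial locally on $S$.

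Near any point of $Z_F$ the directed family of submodules $\ker b(\theta)$, for $b\ne0$, has a largest member. For this $b$ the module $b(\theta)\sM$ vanishes on $S$. It is hence a finite extension of stratumwise holonomic modules, each killed by some $J_G$ with $G\subsetneq F$. As $\ft_F\subset\ft_G$, we conclude by induction on $F$.
\end{proof}

\begin{Lemma}\label{lem:countable}
Let $S$ be a complex manifold, $A=\CC[\theta_1,\dots,\theta_k]$, and $\sQ$ a coherent $\sD_S\otimes A$-module. Suppose that $\sQ/\fm\sQ$ is holonomic for every maximal ideal $\fm\subset A$, and zero for all but countably many. Then $\sQ$ is a holonomic $\sD_S$-module.
\end{Lemma}

\begin{proof}
We first prove a dichotomy for arbitrary coherent $\sQ$. Given $i$ and $y\in S$, either a nonzero polynomial in $\theta_i$ kills $\sQ$ near $y$, or $\sQ/(\theta_i-a)\sQ\ne0$ for uncountably many $a\in\CC$.

Near a compact polydisc $B$ around $y$ choose a good filtration, with $A$ in degree $0$. The ring $\sO(B)$ is noetherian, so $\Gamma(B,\gr\sQ)$ has finitely many associated primes. Hence $\theta_i-a$ is injective on it for all but finitely many $a$. For these $a$ the associated graded of $\sQ/(\theta_i-a)\sQ$ over $B$ is $\gr\sQ/(\theta_i-a)\gr\sQ$. If the second alternative fails, then $\theta_i$ takes countably many values on the support of $\gr\sQ$ in $T^*S\times\CC^k$ over $B$. It is then constant on each component, so a polynomial in $\theta_i$ kills $\gr\sQ$ near $y$. A power of this polynomial kills the generators of $\sQ$, and hence $\sQ$.

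By induction on $k$, the dichotomy shows that a nonzero coherent module has a nonzero fibre at some $\fm$. So the second alternative produces uncountably many nonzero fibres, which our hypothesis excludes. Thus $\sQ$ is locally killed by an ideal of finite codimension in $A$. It is then a finite extension of quotients of its fibres.
\end{proof}

\section{Pushforward to a manifold}

We write the pushforward along $\iota$ in terms of right $\sD_W$-modules:
\[
 \pf\sM=\sM^r\lt_{\sD_X}\sD_{X\to W}=\sM^r\lt_{\sU}\sD_W .
\]
It is the Koszul complex of $\fg$ acting on $\sM\otimes_{\sO_W}\sD_W$, placed in degrees $\le0$. The second formula shows that $\pf$ preserves coherence and commutes with inverting the $z_i$. Hence it commutes with algebraic local cohomology $\RG_{[Z_F]}$.

Let $\pf^F$ be the pushforward along $Y_F\to W$. Since $\ft_F$ acts by zero on $\sD_W/J_F\sD_W$ from the left, every $\sD_{Y_F}$-module $\sN$ satisfies
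\begin{equation}\label{eq:elem}
 \pf\sN=\bigoplus_j\pf^F\sN\otimes\textstyle\bigwedge^j\ft_F\,[j],\qquad \pf\sN(\lambda)=0\quad\text{for }\lambda\notin F_\CC .
\end{equation}

We use the following theorem of Kashiwara \cite{Ka1}. If a coherent $\sD_W$-module $\sH$ is holonomic outside a closed analytic set $Z$, then $\RG_{[W\setminus Z]}\sH$ is holonomic on $W$.

\begin{Lemma}\label{lem:kash}
Let $f=f_F$. The functor $\pf^F$ is an exact equivalence from $\sD_{Y_F}[1/f]$-modules to right $\sD_W[1/f]$-modules whose sections are locally killed by powers of the ideal of $Z_F$. It is fully faithful on bounded derived categories. Locally, it identifies the modules $\sN[1/f]$, with $\sN$ coherent and holonomic on $S_F$, with the holonomic $\sD_W$-modules $\sH=\sH[1/f]$ supported on $Z_F$.
\end{Lemma}

\begin{proof}
The lattice of relations between the $p_i\in F$ is a direct summand of the free abelian group on these $p_i$. So after inverting $f$ and making a monomial change of variables, the ideal of $Z_F$ is generated by part of a coordinate system. The usual proof of Kashiwara's equivalence \cite[Theorem~1.6.1]{HTT} then applies. It also shows that the derived right adjoint of $\pf^F$ is a left inverse, which gives the second statement.

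If $\sN$ is holonomic on $S_F$, then $\pf^F\sN[1/f]$ is holonomic by Kashiwara's theorem. Conversely, a holonomic $\sH$ is locally generated by finitely many sections of the corresponding $\sD_{Y_F}[1/f]$-module. Take $\sN$ to be the $\sD_{Y_F}$-submodule that they generate. It is coherent, because $\sH$ is locally a union of coherent $\sO_W$-modules.
\end{proof}

\subsection{Estimates along the strata}

\begin{Proposition}\label{prop:est}
Let $\sM$ be a stratumwise holonomic module and $F$ a face.
\begin{enumerate}
\item The complex $\pf\sM$ is holonomic.
\item After shrinking $X$, there is a finite set $\Sigma\subset L_\CC$ such that $\RG_{[Z_F]}\pf\sM(\lambda)=0$ for all $\lambda\notin\Sigma+P+F_\CC$.
\item If no weight of $\sM/J_F\sM$ lies in the image of $-P$, then $\sRHom_{\sD_W}(\pf\sM,\sH)=0$ for every coherent $\sH$ supported on $Z_F$.
\end{enumerate}
\end{Proposition}

\begin{proof}
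The complex $\RG_{[Z_F]}\sM$ is the colimit of the Koszul complexes on powers of the $z_i$. It thus has an exhaustive increasing filtration whose graded pieces are the complexes
\[
 \Kos_F(\sM)\Bigl(-\sum_{i\in I_F}a_ip_i\Bigr)[-|I_F|],\qquad a_i\ge1 .
\]
By Lemma~\ref{lem:serre}, after shrinking $X$ the cohomology modules of $\Kos_F(\sM)$ are finite extensions of elementary modules of type $F$. Now (ii) follows from \eqref{eq:elem}. Moreover, by \eqref{eq:sharp} and \eqref{eq:elem}, $\pf$ kills all but finitely many of the graded pieces. It sends the others to complexes which are holonomic on $\{f_F\ne0\}$. So $\RG_{[Z_F]}\pf\sM$ is holonomic on this open set.

We deduce by descending induction on $F$ that $\pf\sM$ is holonomic on $\{f_F\ne0\}$. By induction it is holonomic on the complement of $S_F$ in this set. By Kashiwara's theorem both outer terms of the triangle
\[
 \RG_{[Z_F]}\pf\sM\to\pf\sM\to\RG_{[W\setminus Z_F]}\pf\sM
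\]
are then holonomic on $\{f_F\ne0\}$. The case $F=0$ is (i).

For (iii) we have $\sRHom_{\sD_W}(\pf\sM,\sH)=\sRHom_{\sU}(\sM^r,\sH)$, and this commutes with filtered colimits in $\sH$. By Kashiwara's equivalence for $W_F\subset W$ we can write $\sH=\bigoplus_a\sH_0\partial_z^a$. Here $\sH_0$ is killed by $J_F$, and $a$ runs over the multi-indices on $I_F$. An element $\theta\in\ft_F$ acts on $\sH_0\partial_z^a$ from the right by $\langle\theta,\sum a_ip_i\rangle$. So $\sH$ is a union of finite extensions of right $\sU$-modules $\sH'$ which are killed by $J_F$ and on which $\ft_F$ acts by an element of $P$. For these,
\[
 \sRHom_{\sU}(\sM^r,\sH')=\sRHom_{\sU/J_F\sU}(\Kos_F(\sM)^r,\sH') .
\]
By (A1) and (A2), each weight of the cohomology of $\Kos_F(\sM)$ is the sum of a weight of $\sM/J_F\sM$ and an element of $P$. So none lies in $-P$, and none lies in $P$ after passing to right modules. As $\ft_F$ is central in $\sU/J_F\sU$, the right-hand side vanishes.
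\end{proof}

\subsection{Lattices}

The next proposition produces stratumwise holonomic extensions from a stratum.

\begin{Proposition}\label{prop:lattice}
Let $\sN$ be a coherent $\sD_{Y_F}$-module without $f_F$-torsion which is holonomic on $S_F$. For $\lambda\in F_\CC$ put $\sH_\lambda=\pf^F\sN(\lambda)[1/f_F]$. Suppose that for each face $G\subsetneq F$, and for all $\lambda$ outside countably many cosets of $G_\CC$, the module $\sH_\lambda$ has no nonzero coherent quotient supported on $S_G$, on any open set. Then $\sN$ is stratumwise holonomic.
\end{Proposition}

The inclusion of a face $G\subset P$ induces a retraction $X_G\to\underline S_G$. Together with a splitting of $\ft_G\subset\ft$, it makes $\sD_{\underline S_G}\otimes\Sym\ft_G$ a subring of $\sD_X$ along $S_G$. A coherent $\sD_X$-module supported on $S_G$ is coherent over this subring.

\begin{Lemma}\label{lem:top}
Let $\sQ$ be a coherent $\sD_X$-module on $X_G$ supported on $S_G$. Then $H^0\pf\sQ$ corresponds to $\sQ/\ft_G\sQ$ under Kashiwara's equivalence for $S_G\subset\{f_G\ne0\}$.
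\end{Lemma}

\begin{proof}
Locally the retraction extends to a map $r\colon W\to\underline S_G$. On modules supported on $S_G$, pushforward along $r$ is exact and inverse to Kashiwara's equivalence. The transfer module of $r\circ\iota$ is $\sD_X/\sD_X\ft_G$, so the claim follows by composing pushforwards.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
We may assume that $X=Y_F$ and $W=W_F$. Write $f=f_F$ and $p=p_F$. We first show that, locally and for large $n$,
\begin{equation}\label{eq:stab}
 \pf(f^{-n}\sN)=\pf\sN[1/f]=\sH_0 .
\end{equation}
Let $s=(s_1,\dots,s_m)$ be variables. Let $T(\sM)$ be the pushforward of $\sM[s]z^s$, the twist of $\sM[s]$ by $\sum s_ip_i$. Filter the Koszul complex defining $T(\sM)$ by total degree in $s$ and in the derivations of $W$ along $\CC^d$. Since the $p_i$ span $L_\CC$, the associated graded is the Koszul complex of independent linear forms in these variables. Hence $T$ is an exact functor with values in $\sD_W[s]$-modules, and $\pf\sM(\sum a_ip_i)$ is the derived fibre of $T(\sM)$ at $s=a$.

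In particular $T(\sN)$ is the submodule of $\sH_0[s]z^s$ generated by the sections $hz^s$, where $h$ runs over generators of $\sN$. Likewise $T(f\sN)$ is generated by the sections $hfz^s$. For any local section $h$ of a holonomic module, Sabbah's theorem \cite[Proposition~1.2]{Sa} gives a nonzero polynomial $b(s)$ such that $b(s)hz^s$ lies in the $\sD_W[s]$-module generated by $hfz^s$. Moreover $b$ is a product of affine forms whose linear parts have nonnegative coefficients. So a polynomial $b$ of this kind kills $T(\sN/f\sN)$. For large $n$ we have $b(-n,\dots,-n)\ne0$, and therefore $\pf$ kills $f^{-n}\sN/f^{-n+1}\sN\cong(\sN/f\sN)(-np)$. This proves \eqref{eq:stab}.

Now fix $G\subsetneq F$, and put $A=\Sym\ft_G$ and $\sQ=(\sN/J_G\sN)|_{S_G}$. For $\lambda\in L_\CC$ let $\fm\subset A$ be generated by the elements $\theta+\langle\theta,\lambda\rangle$. We claim that $\sQ/\fm\sQ$ is holonomic, and that it is zero unless $\lambda$ lies in one of the exceptional cosets. By Lemma~\ref{lem:countable} this will finish the proof.

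The claim is local on $S_G$, and after twisting we may assume that $\lambda=0$. Choose $\sN'=f^{-n}\sN$ as in \eqref{eq:stab}. By (A1), $\sQ$ is a subquotient of $\sQ'=\sN'/J_G^k\sN'$ for some $k$. The module $H^0\pf\sQ'$ is a quotient of $\pf\sN'=\sH_0$ supported on $S_G$. By Lemma~\ref{lem:top} the claim thus holds for $\sQ'/\fm\sQ'$, and hence for each $\sQ'/\fm^l\sQ'$. By the Artin--Rees lemma for the central ideal $\fm$, the module $\sQ/\fm\sQ$ is a subquotient of one of these.
\end{proof}

\section{Sheaves on the Kato--Nakayama space}\label{sec:sheaves}

\subsection{Enhanced sheaves}

For a subanalytic space $V$, let $V^\sa$ be the space of ultrafilters of subanalytic subsets of $V$ that have a relatively compact member. Sheaves on $V^\sa$ are the same as subanalytic sheaves on $V$ \cite{EP}. We refer to \cite{KS2,Pr} for the operations on them.

Sending an ultrafilter to its limit is a continuous map $V^\sa\to V$. We pull back $\sO$-modules and $\sD$-modules along this map without change of notation; this is the functor $\rho_!$ of \cite{KS2}. A constructible sheaf is instead regarded as a subanalytic sheaf by taking its sections over subanalytic open sets.

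Let $V^{\mathrm e}\subset(V\times[-\infty,\infty])^\sa$ be the open set of ultrafilters concentrated on $V\times\RR$. We work with sheaves on $X^{\mathrm e}$ and $X_{\log}^{\mathrm e}$. In a local model $X_{\log}$ is a closed semianalytic subset of $X\times\operatorname{Hom}(L,S^1)$, and this defines its subanalytic structure. If $S\subset X$ is locally closed and subanalytic, the ultrafilters concentrated over $S$ form a locally closed set. We write $\sF|_S$ for the restriction of $\sF$ to this set, and $\sF_S$ for its extension by zero. These remember growth conditions at the boundary of $S$. In particular, forming $\sF|_{X_F}$ differs from shrinking $X$ to $X_F$.

Let $W$ be a complex manifold. The enhanced ind-sheaves on $W$ that occur below are subanalytic (see \cite{Ka3,It2}). We regard them as complexes on $W^{\mathrm e}$ by means of the fully faithful functor $\mathrm L^{\mathrm E}$ of \cite{DK}. Let $\sO^{\mathrm t}$ be the complex of tempered holomorphic functions, $w$ the coordinate on $\PP$, and $i\colon W\times\RR\to W\times\PP$ the inclusion. Then \cite[Definition~8.2.1]{DK} reads $\Oe_W=\mathsf e(\sO^{\mathrm t}_{W\times\PP})$, where
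\[
 \mathsf e(\sG)=(\CC_{\{w\ge0\}}\oplus\CC_{\{w\le0\}})\overset{+}{\otimes}i^!\sRHom_{\sD_{\PP}}\bigl(\sO_{\PP}(*\infty)e^w,\sG\bigr)[2]
\]
and $\overset{+}{\otimes}$ is convolution along $\RR$. For right $\sD_W$-modules put $\eDR(\sH)=\sH\lt_{\sD_W}\Oe_W$.

\begin{Theorem}[D'Agnolo--Kashiwara, Ito]\label{thm:DK}
\leavevmode
\begin{enumerate}
\item The functor $\eDR$ is an equivalence from holonomic complexes to $\CC$-constructible enhanced ind-sheaves.
\item If $\sH$ is holonomic and $S$ is a difference of closed analytic sets, then $\eDR(\sH)_S\cong\eDR(\mathbb D\,\RG_{[S]}\mathbb D\sH)$.
\item If $\sH$ is coherent and $\eDR(\sH)$ is $\CC$-constructible, then $\sH$ is holonomic.
\end{enumerate}
\end{Theorem}

Statement (i) is proved in \cite[Section~9.5]{DK} and \cite{It1}. Ito defines $\CC$-constructibility by normal forms along the strata of a complex stratification, without reference to D-modules. Statement (ii) follows from the formulas for duality and localization in \cite[Section~9.4]{DK}. For (iii), the ordinary de Rham complex can be recovered from the enhanced one \cite[Lemma~9.5.5]{DK}, and its microsupport is the characteristic variety \cite[Theorem~11.3.3]{KS1}.

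For holonomic $\sH'$ and $\sH$, statements (i) and (ii) give
\begin{equation}\label{eq:costalk}
 \RHom\bigl(\eDR(\sH')_S,\eDR(\sH)\bigr)\cong\RHom(\sH',\RG_{[S]}\sH) .
\end{equation}
If $\sH=\sH[1/f]$, this vanishes for $S=\{f=0\}$. In that case the natural map
\begin{equation}\label{eq:open}
 \RHom(\sH',\sH)\to\RHom\bigl(\eDR(\sH')|_{\{f\ne0\}},\eDR(\sH)|_{\{f\ne0\}}\bigr)
\end{equation}
is an isomorphism. We say that a $\CC$-constructible $\sK$ has \emph{zero costalk along $S$} if $\RHom(\sK'_S,\sK)=0$ for all $\CC$-constructible $\sK'$. For $\sK=\eDR(\sH)$ this means that $\RG_{[S]}\sH=0$. For a local model $X\subset W$, a complex on $X^{\mathrm e}$ is called $\CC$-constructible if its extension by zero to $W^{\mathrm e}$ is.

\subsection{Tempered functions on singular spaces}

A smooth function on a relatively compact subanalytic open set is \emph{tempered} if each of its derivatives is bounded by a constant times a negative power of the distance to the boundary. These functions form a sheaf $\sC_W$ on $W^\sa$. Its Dolbeault complex $\sE_W$ represents $\sO^{\mathrm t}_W$ \cite{KS2}.

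\begin{Lemma}\label{lem:flat}
Let $B$ be a matrix of holomorphic functions on an open set $\Omega\subset\CC^n$, and let $U\Subset\Omega$ be open and subanalytic. If a tempered vector $g$ on $U$ is of the form $Bh$ with $h$ smooth, then $h$ can be chosen tempered. Consequently $\sC_W$ is flat over $\sO_W$.
\end{Lemma}

\begin{proof}
By Bierstone and Schwarz \cite{BS}, the surjection from $C^\infty(\Omega)^q$ onto $B\cdot C^\infty(\Omega)^q$ has a continuous linear section $\sigma$. Choose a Whitney partition of unity $\chi_j$ on $U$, and cutoff functions $\chi_j'$ equal to $1$ on the support of $\chi_j$. Their supports have bounded overlap and lie at distance comparable to some $\delta_j$ from $\partial U$. Their derivatives of order $k$ are $O(\delta_j^{-k})$. Put $h=\sum\chi_j'\sigma(\chi_jg)$. Then $Bh=g$. Each seminorm of $\chi_jg$, and hence of $\sigma(\chi_jg)$, grows at most polynomially in $\delta_j^{-1}$. So $h$ is tempered.

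Smooth functions are flat over $\sO_W$ \cite{Ml1}. So a tempered relation between holomorphic functions is a smooth combination of holomorphic relations. By the first part it is also a tempered combination.
\end{proof}

For a closed subspace $X\subset W$ put $\sE_{X,W}=\sO_X\otimes_{\sO_W}\sE_W$. This is a sheaf of differential graded algebras. It is supported on $X^\sa$, because $1/g$ is tempered on $\{g\ne0\}$ for holomorphic $g$. A derivation of $\sO_X$ lifts locally to a vector field on $W$, uniquely modulo the ideal of $X$. Hence $\sD_X$ acts on $\sE_{X,W}$.

\begin{Lemma}\label{lem:indep}
A holomorphic map $W'\to W$ compatible with closed embeddings of $X$ induces a quasi-isomorphism $\sE_{X,W}\to\sE_{X,W'}$.
\end{Lemma}

\begin{proof}
Near a given point, a submanifold of $W'$ of minimal dimension containing $X$ also embeds in $W$. So it suffices to treat $W'=\{z=0\}\subset W=W'\times\CC$. By flatness we may further assume that $X=W'$. The operator $\partial_{\bar z}$ is surjective on $\sC_{W'}[[\bar z]]$, with kernel $\sC_{W'}$. It is thus enough to show that Taylor expansion $\sC_W/z\sC_W\to\sC_{W'}[[\bar z]]$ is bijective.

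A function in the kernel is a smooth multiple of $z$ \cite{Ml1}, and hence a tempered multiple by Lemma~\ref{lem:flat}. For surjectivity let $a_k$ be tempered on $U\subset W'$. Let $\delta$ be a regularized distance to $\partial U$, and $\chi$ a cutoff function equal to $1$ near $0\in\CC$. Consider
\[
 \sum_ka_k\bar z^k\chi\bigl(z/(c_k\delta^{n_k})\bigr).
\]
Each term is tempered. Choosing first $n_k$ large and then $c_k$ small, we can bound the derivatives of order less than $k$ of the $k$-th term by $2^{-k}$. The sum is then tempered and has Taylor series $\sum a_k\bar z^k$.
\end{proof}

For general $X$ choose an open cover with an embedding of each member, and embed each finite intersection in the product of the ambient manifolds. By Lemma~\ref{lem:indep} the projections induce quasi-isomorphisms, and these are strictly compatible with each other. So the complexes $\sE_{X,W}$ glue to an object $\sO^{\mathrm t}_X$, and their subrings $H^0(\sE_{X,W})$ glue to a sheaf of rings $\sA_X$. Comparing two covers with their union shows that the result does not depend on the choices.

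The same construction gives $\sO^{\mathrm t}_{X\times\PP}$ as a complex of modules over $\sA_X\otimes_{\sO_X}\sD_X$ and over $\sD_{\PP}$. The functor $\mathsf e$ preserves the first structure. Indeed, after $\sRHom_{\sD_{\PP}}$ it consists of local cohomology, extension by zero, and inverse and direct images along maps over $X^\sa$. We can therefore define a complex of $\sA_X\otimes_{\sO_X}\sD_X$-modules on $X^{\mathrm e}$ by
\[
 \Oe_X=\mathsf e(\sO^{\mathrm t}_{X\times\PP}).
\]
In a local model $\sO_X$ is a perfect $\sO_W$-module, so tensoring with it commutes with $\mathsf e$. By Lemma~\ref{lem:flat} the natural $\sD_X$-linear map
\begin{equation}\label{eq:OE}
 \sO_X\lt_{\sO_W}\Oe_W\to\Oe_X
\end{equation}
is an isomorphism.

\subsection{The enhanced structure sheaf}

We form $\Lambda$ and $\Clog_X=\CC[-\overline M_X]/(-K_X)$ on $X^\sa_{\log}$ from the constructible sheaf $\overline M_X$, and pull them back to $X_{\log}^{\mathrm e}$. Over a stratum $S_F$ the sheaf $\Lambda$ is constant with stalk $\Lambda_F$. Graded sheaves are defined as in \cite[Section~5.1]{Ko}; equivalently, they are sheaves on the \'etale space of $\Lambda$. We write $\mathbf E^{\mathrm b}(\Clog_X)$ for the bounded derived category of graded $\Clog_X$-modules on $X^{\mathrm e}_{\log}$, and $\sF_0$ for the part of $\sF$ of degree $0$.

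Let $\sL$ be the sheaf of logarithms of sections of $M_X^{\mathrm{gp}}$ \cite{KN}, pulled back along $X^\sa_{\log}\to X_{\log}$. It surjects onto the subanalytic sheaf $\overline M{}^{\mathrm{gp}}_X$. Let $\sL_0$ be the kernel. A section $a$ of $\sL_0$ is a branch of $\log(g/g')$, on a sector where the holomorphic functions $g$ and $g'$ do not vanish.

Lifting $g$ and $g'$ to $W$, we see that $a$ and $\exp(ca)$, for $c\in\CC$, define sections of $\tau^{-1}\sA_X$. They do not depend on the lifts. Indeed, for two lifts $g_1,g_2$ of $g$, the functions $\log g_1-\log g_2$ and $g_1^c-g_2^c$ are tempered multiples of $g_1-g_2$ where $|g_1-g_2|<|g_1|/2$.

Following \cite[Section~3.3]{Og}, let $\sA^{\log}_X$ be the quotient of $\tau^{-1}\sA_X\otimes\Sym\sL_\CC$ which identifies the sections of $\sL_0$ with these functions. Let $\tA_X$ be the graded $\sA_X^{\log}$-algebra generated by symbols $e^a$, for $a\in\sL_\CC$. The degree of $e^a$ is the image of $a$ in $\Lambda$. The relations are $e^ae^{a'}=e^{a+a'}$, and $e^a=\exp(a)$ for $a\in\sL_{0,\CC}$. A log vector field $\xi$ acts by $\xi(a)=\langle\xi,da\rangle$ and $\xi(e^a)=\xi(a)e^a$.

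In a local model write $x_\lambda=e^{\log t^\lambda}$, for a local branch of the logarithm. The horizontal sections $\sigma^p=t^px_{-p}$, for $p\in P$, define a canonical homomorphism $\Clog_X\to\tA_X$. Given a face $F$, choose a complement $L'$ to $F^{\mathrm{gp}}$ in $L$, and let $\ell_1,\dots,\ell_k$ be the logarithms of the monomials in a basis of $L'$. Then $\tau^{-1}(S_F)=S_F\times(S^1)^k$ and
\begin{equation}\label{eq:free}
 \tA_X|_{S_F}=\tau^{-1}\sA_X|_{S_F}\otimes\bigoplus_{\lambda\in L'_\CC}\CC[\ell_1,\dots,\ell_k]\,x_\lambda ,
\end{equation}
where the second factor is a local system on $(S^1)^k$. In particular $\tA_X$ is flat over $\tau^{-1}\sA_X$. We define
\[
 \tO_X=\tA_X\otimes_{\tau^{-1}\sA_X}\tau^{-1}\Oe_X .
\]
It is a complex of graded $\Clog_X$-modules with a commuting action of $\sD_X$.

\begin{Lemma}\label{lem:bc}
In a local model let $Z=Z_F$. The map $\tO_X\to\tO_Z$ induces isomorphisms
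\[
 \sO_Z\lt_{\sO_X}\tO_X\cong\tO_Z\cong\Clog_Z\lt_{\Clog_X}\tO_X .
\]
\end{Lemma}

\begin{proof}
The first follows from \eqref{eq:OE} and \eqref{eq:free} for $X$ and $Z$. Choose an $L$-graded resolution $Q_\bullet$ of $R/J_F$ by finite free $R$-modules. It induces free resolutions of $\sO_Z$ over $\sO_X$ and of $\Clog_Z$ over $\Clog_X$. So the two tensor products are given by the same matrices, in the variables $t^p$ and $\sigma^p$ respectively. These variables differ by the units $x_p$, so the second isomorphism follows from the first.
\end{proof}

\subsection{Constructible complexes}

In a local model define, for $\sF\in\mathbf E^{\mathrm b}(\Clog_X)$ and $\lambda\in L_\CC$,
\[
 \sF(\lambda)=\sF\otimes\CC x_{-\lambda},\qquad\Gamma^\lambda\sF=\mathrm R\tau_*\bigl(\sF(\lambda)_0\bigr).
\]
Here $\CC x_{-\lambda}$ is a local system of rank one placed in degree $-\lambda$. Thus $\sF(\lambda)_0$ is the part of $\sF$ of degree $\lambda$ with its expected monodromy removed. Multiplication by $\sigma^p$ is a natural morphism $\sF(p)\to\sF$. For $p\in F$ it is an isomorphism on $X_F$.

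\begin{Definition}\label{def:constr}
A complex $\sF\in\mathbf E^{\mathrm b}(\Clog_X)$ is \emph{constructible} if each point of $X$ has a local model and a finite set $\Sigma\subset L_\CC$ such that the following hold for all faces $F$ and all $\lambda\in L_\CC$.
\begin{enumerate}[label=(C\arabic*)]
\item $(\sF(\lambda)_0)_{S_F}$ is a finite extension of complexes $\tau^{-1}\sK_{S_F}$ with $\sK$ $\CC$-constructible.
\item $(\sF(\lambda)_0)_{S_F}=0$ unless $\lambda\in\Sigma-P+F_\CC$.
\item $\Gamma^\lambda\sF$ has zero costalk along $S_F$ unless $\lambda\in\Sigma+P+F_\CC$.
\end{enumerate}
We write $\mathbf E^{\mathrm b}_{\mathrm c}(\Clog_X)$ for the full subcategory of these complexes.
\end{Definition}

Condition (C3) makes sense, because $\Gamma^\lambda\sF$ is $\CC$-constructible by (C1) and the projection formula. It links the different strata. For example, on the log line it excludes the extension by zero of $\eDR(\omega)$ from the open stratum.

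In a fixed model the conditions are preserved by shrinking, twists and cones. The theorems of the next section imply that they do not depend on the model.

\begin{Lemma}\label{lem:extend}
Let $\sF$ and $\sG$ satisfy (C1)--(C3) in a local model. Let $F$ be a face and $p=p_F$. Then for large $n$ restriction is an isomorphism
\[
 \RHom(\sF(np),\sG)\cong\RHom(\sF|_{X_F},\sG|_{X_F}).
\]
\end{Lemma}

\begin{proof}
We must show that $\RHom(\sF(np)_S,\sG)=0$ for each stratum $S=S_G$ outside $X_F$. Take the same $\Sigma$ for $\sF$ and $\sG$. Consider the bar resolution of $\sF(np)_S$ over $\Clog_X$. By (C1) and (C2) its terms are direct sums of finite extensions of complexes
\[
 (\Clog_X\otimes\tau^{-1}\sK_S)(-\lambda),\qquad\lambda\in\Sigma-P-np .
\]
The complex of morphisms from such an object to $\sG$ is $\RHom(\sK_S,\Gamma^\lambda\sG)$. By (C3) it vanishes unless $\lambda\in\Sigma+P+G_\CC$. Since $p\notin G$, statement \eqref{eq:sharp} for $G$ shows that this set is disjoint from $\Sigma-P-np$ for large $n$.
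\end{proof}

\section{The de Rham functor}

\begin{Definition}
The \emph{enhanced logarithmic de Rham functor} is
\[
 \EDR_X\colon\Db(\sD_X)\to\mathbf E^{\mathrm b}(\Clog_X),\qquad\sM\mapsto\sM^r\lt_{\sD_X}\tO_X .
\]
\end{Definition}

In a local model it is the Koszul complex of $\fg$ acting on $\tA_X\otimes_{\tau^{-1}\sA_X}\tau^{-1}(\sM\lt_{\sO_X}\Oe_X)$. By \eqref{eq:OE} we have $\sM\lt_{\sO_X}\Oe_X=\sM\lt_{\sO_W}\Oe_W$, so the functor has finite cohomological amplitude there. Multiplication by $x_{-\lambda}$ gives $\EDR_X(\sM)(\lambda)\cong\EDR_X(\sM(\lambda))$, and under this isomorphism $\sigma^p$ corresponds to $t^p$. As $f_F$ is invertible in $\sA_X|_{X_F}$, the restriction $\EDR_X(\sM)|_{X_F}$ depends only on $\sM[1/f_F]$.

\begin{Lemma}\label{lem:basic}
Let $X$ be a local model, $F$ a face and $\sM\in\Db(\sD_X)$.
\begin{enumerate}
\item $\Gamma^\lambda\EDR_X(\sM)\cong\eDR(\pf\sM(\lambda))$.
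\item If this complex vanishes on $S_F$, then so does $\EDR_X(\sM)(\lambda)_0$.
\item Let $k=\dim\ft_F$. For complexes $\sN$ of $\sD_{Y_F}$-modules there is a natural isomorphism
\[
 \EDR_X(\sN)|_{X_F}\cong\tau^{-1}\eDR\bigl(\pf^F\sN[1/f_F]\bigr)|_{X_F}[k].
\]
The right-hand side has degree $0$, and $\sigma^{p_i}$ acts on it by zero for $i\in I_F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may take $\lambda=0$. By \eqref{eq:OE} we have $\eDR(\pf\sM)=\sM^r\lt_{\sD_X}\Oe_X$, which maps to $\Gamma^0\EDR_X(\sM)$. For (i) it suffices to show that $\sG\to\mathrm R\tau_*(\sA_X^{\log}\otimes\tau^{-1}\sG)$ is an isomorphism for every $\sA_X$-module $\sG$. As $\tau$ is proper, $\mathrm R\tau_*$ satisfies the projection formula and commutes with filtered colimits of sheaves. So we can check this over each stratum. By \eqref{eq:free} it reduces there to $\RG((S^1)^k,\CC[\ell_1,\dots,\ell_k])=\CC$. This holds because the difference operator $g(\ell)\mapsto g(\ell+2\pi i)-g(\ell)$ on $\CC[\ell]$ is surjective with kernel $\CC$.

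For (ii), filter \eqref{eq:free} by degree in the $\ell_j$. The graded pieces of $\EDR_X(\sM)_0|_{S_F}$ are then sums of copies of $\tau^{-1}\eDR(\pf\sM)|_{S_F}$.

For (iii), Lemma~\ref{lem:bc} lets us replace $X$ by $Z_F$. Then $\ft_F$ acts by zero on $\sN$ and on $\Oe_X$, so it acts only on the second factor of \eqref{eq:free}. Its Koszul complex on that factor is $\CC[k]$, in degree $0$. A complement of $\ft_F$ in $\fg$ acts only on the other factors, and gives $\sN^r\lt_{\sD_{Y_F}}\Oe_{Y_F}=\eDR(\pf^F\sN)$.
\end{proof}

\subsection{Finiteness}

\begin{Theorem}\label{thm:fin}
Let $X$ be a smooth idealized log variety and $\sM\in\Db_{\mathrm{coh}}(\sD_X)$. Then $\EDR_X(\sM)$ is constructible if and only if $\sM$ is stratumwise holonomic. In this case the stalks of its cohomology sheaves are finitely generated over those of $\Clog_X$.
\end{Theorem}

\begin{proof}
We work in a local model. Suppose first that $\sM$ is stratumwise holonomic. We may assume that it is a module. By Lemma~\ref{lem:serre} we can shrink $X$ so that each $\sM/J_F\sM$ is killed by an ideal of finite codimension in $\Sym\ft_F$. Condition (C3) follows from Proposition~\ref{prop:est}(i),(ii) and Lemma~\ref{lem:basic}(i).

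Let $\sN$ be any stratumwise holonomic module such that $\sN/J_F\sN$ has no weight in $-P$. We claim that $\EDR_X(\sN)_0$ vanishes on $S_F$. By Theorem~\ref{thm:DK}, the restriction map $\eDR(\pf\sN)\to\eDR(\pf\sN)_{Z_F}$ comes from a morphism from $\pf\sN$ to a holonomic complex supported on $Z_F$. This morphism is zero by Proposition~\ref{prop:est}(iii). So $\eDR(\pf\sN)_{Z_F}=0$, and Lemma~\ref{lem:basic}(ii) gives the claim.

Taking $\sN=\sM(\lambda)$ proves (C2). For arbitrary $\lambda$, by (A2) and \eqref{eq:sharp}, the claim applies to $\sN=J_F^k\sM(\lambda)$ when $k$ is large. So in (C1) we may replace $\sM$ by $\sM/J_F^k\sM$. By (A2) this is a finite extension of elementary modules of type $F$, without further shrinking. For these, (C1) follows from Lemmas~\ref{lem:basic}(iii) and~\ref{lem:kash}.

Consider now the stalk $C$ of $\EDR_X(\sM)$ at an ultrafilter concentrated over $S_F$. It is a bounded complex of graded modules over the polynomial ring on the $\sigma^{p_i}$, $i\in I_F$. Its Koszul complex is the stalk of $\EDR_X(\Kos_F\sM)$. By Lemmas~\ref{lem:serre} and~\ref{lem:basic}(iii), this is a finite extension of stalks of $\CC$-constructible complexes. Those stalks are finite dimensional, since such a complex is locally the colimit of the translates of one $\RR$-constructible complex \cite[Definition~4.9.2]{DK}. By (C2) the graded Nakayama lemma applies, and shows that the top cohomology of $C$ is finitely generated. Its Koszul homology is then finite dimensional, so we can truncate $C$ and repeat the argument.

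Conversely, suppose that $\EDR_X(\sM)$ is constructible. Let $H^j\sM$ be the top cohomology module. Fix $F$ and put $\sM'=\Kos_F(\sM)$, so that $\sQ=H^j\sM'=H^j\sM/J_FH^j\sM$. The complex $\EDR_X(\sM')$ is constructible. By Lemma~\ref{lem:basic}(i) and Theorem~\ref{thm:DK}(iii), each $\pf\sM'(\lambda)$ is holonomic. By (C2) it vanishes on $S_F$ for $\lambda$ outside countably many cosets of $F_\CC$. Its cohomology in degree $j$ is $H^0\pf\sQ(\lambda)$. Lemmas~\ref{lem:top} and~\ref{lem:countable} now show that $\sQ$ is holonomic on $S_F$. Thus $H^j\sM$ is stratumwise holonomic. By the first part the truncation of $\sM$ below degree $j$ again has constructible image, and we conclude by induction.
\end{proof}

\subsection{Morphisms}

The rest of the paper proves the following theorem.

\begin{Theorem}\label{thm:RH}
For every smooth idealized log variety $X$, the functor $\EDR_X\colon\Db_{\mathrm{sh}}(\sD_X)\to\mathbf E^{\mathrm b}_{\mathrm c}(\Clog_X)$ is an equivalence.
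\end{Theorem}

Both categories satisfy descent on $X$. So full faithfulness can be checked on the stalks of the complexes of morphisms. Once it is known, essential surjectivity is also local. From now on we fix a local model and work with germs at the origin. Thus $X$ may be shrunk at any time, and $\RHom$ denotes the colimit over neighbourhoods of the origin.

For a face $F$ and $f=f_F$, the de Rham functor induces a map
\begin{equation}\label{eq:comp}
 \RHom_{\sD_X}(\sM,\sN[1/f])\to\RHom\bigl(\EDR_X(\sM)|_{X_F},\EDR_X(\sN)|_{X_F}\bigr).
\end{equation}
Both sides depend only on $\sM[1/f]$ and $\sN[1/f]$.

\begin{Lemma}\label{lem:one}
If $\sM$ and $\sN$ are elementary of type $F$, then \eqref{eq:comp} is an isomorphism.
\end{Lemma}

\begin{proof}
Write $Z=Z_F$ and $Y=Y_F$. By Lemma~\ref{lem:bc} the de Rham functor commutes with restriction and extension of scalars along $\sD_X\to\sD_Z$ and $\Clog_X\to\Clog_Z$. Both compatibilities come from the one map $\tO_X\to\tO_Z$, so they respect the units of the adjunctions. Hence \eqref{eq:comp} is identified with the same map on $Z$ for the pair $(\sO_Z\lt_{\sO_X}\sM,\sN)$. Computing with the resolution $Q_\bullet$, we see that the cohomology modules of $\sO_Z\lt_{\sO_X}\sM$ are finite sums of elementary modules. Only finitely many of them contribute to a given cohomological degree on either side. We may therefore assume that $X=Z$.

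Then $\Clog_X|_{S_F}=\CC$ and $\sD_X=\sD_Y\otimes\Sym\ft_F$. If $\sM$ and $\sN$ have different weights, the left-hand side of \eqref{eq:comp} vanishes because $\ft_F$ is central. The right-hand side vanishes because the two complexes lie in different degrees. So after twisting we may assume that $\sM$ and $\sN$ are $\sD_Y$-modules. We replace both by their localizations at $f$.

Let $\sN[u]=\sN[u_1,\dots,u_k]$, where $\ft_F$ acts on the $u_j$ as it does on the $\ell_j$. The Koszul complex of $\ft_F$ is a finite resolution of $\sN$ by sums of copies of $\sN[u]$. So it suffices to treat the pair $(\sM,\sN[u])$. Put $\sK_\sM=\eDR(\pf^F\sM)|_{S_F}$, and define $\sK_\sN$ in the same way. The proof of Lemma~\ref{lem:basic}(iii) gives
\[
 \EDR_X(\sN[u])|_{S_F}=\tau^{-1}\sK_\sN\otimes\CC[\ell-u]\,[k].
\]
By naturality in Lemma~\ref{lem:basic}(iii), the inclusion $\sN\subset\sN[u]$ induces a commutative square
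\[
\begin{array}{ccc}
 \RHom_{\sD_Y}(\sM,\sN)&\longrightarrow&\RHom(\sK_\sM,\sK_\sN)\\
 \downarrow&&\downarrow\\
 \RHom_{\sD_X}(\sM,\sN[u])&\longrightarrow&\RHom(\tau^{-1}\sK_\sM,\tau^{-1}\sK_\sN\otimes\CC[\ell-u]).
\end{array}
\]
The left map is an isomorphism because the derived $\ft_F$-invariants of $\sN[u]$ are $\sN$. The right map is an isomorphism because $\mathrm R\tau_*(\tau^{-1}\sK_\sN\otimes\CC[\ell-u])=\sK_\sN$, as in Lemma~\ref{lem:basic}(i). The top map is an isomorphism by Lemma~\ref{lem:kash} and \eqref{eq:open}. Hence so is the bottom map.
\end{proof}

\begin{Lemma}\label{lem:two}
If $\sM$ is elementary of type $F$ and $\sN\in\Db_{\mathrm{sh}}(\sD_X)$, then \eqref{eq:comp} is an isomorphism.
\end{Lemma}

\begin{proof}
Let $C(\sN)$ be the cone of \eqref{eq:comp}, and call $\sN$ \emph{good} if $C(\sN(q))=0$ for all $q\in L$. Let $i\in I_F$. The morphisms $t^{p_i}$ and $\sigma^{p_i}$ are natural, and they vanish on $\sM$ and $\EDR_X(\sM)$ respectively. So $z_i\colon\sN(q+p_i)\to\sN(q)$ induces zero on the cohomology of both sides of \eqref{eq:comp}. Hence $z_i^2$ induces zero on the cohomology of the cones.

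If the cone of $z_i\colon\sN(p_i)\to\sN$ is good, these induced maps are also isomorphisms. So $\sN$ is then good. The complex $\Kos_F(\sN)$ is good by Lemmas~\ref{lem:serre} and~\ref{lem:one}. Removing the $z_i$ one at a time, we find that $\sN$ is good.
\end{proof}

\begin{Proposition}\label{prop:ff}
The functor $\EDR_X$ is fully faithful on $\Db_{\mathrm{sh}}(\sD_X)$.
\end{Proposition}

\begin{proof}
Let $\sM$ and $\sN$ be stratumwise holonomic modules, with $\sM$ supported on a closed union of strata $V$. We show that
\[
 \RHom(\sM,\sN)\to\RHom(\EDR_X\sM,\EDR_X\sN)
\]
is an isomorphism, by induction on the number of strata in $V$. Let $F$ be maximal with $S_F\subset V$, and put $f=f_F$ and $p=p_F$. The kernel and cokernel of $f\colon\sM((n+1)p)\to\sM(np)$ are supported on $V\setminus S_F$. So by induction the cone of our map does not change if we replace $\sM$ by $\sM(np)$ and pass to the colimit over $n$.

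By coherence of $\sM$ and Lemma~\ref{lem:extend}, this colimit is the map \eqref{eq:comp}. Since $V\cap X_F=S_F$, we have $\sM[1/f]=(\sM/J_F^k\sM)[1/f]$ for large $k$. Hence \eqref{eq:comp} is an isomorphism by Lemmas~\ref{lem:serre} and~\ref{lem:two}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:RH}}

By Proposition~\ref{prop:ff} the essential image is a triangulated subcategory, and it is stable under twists. It remains to show that it contains every constructible $\sG$.

Suppose that $\sG$ vanishes outside a closed union of strata $V$. We use induction on the number of strata in $V$. Let $F$ be maximal with $S=S_F\subset V$, and put $f=f_F$ and $p=p_F$. Write $\Gamma^\lambda\sG=\eDR(\sH^\lambda)$, where $\sH^\lambda$ is holonomic and supported on $V$.

\smallskip\noindent\emph{Step 1: the open stratum.}
As $V\cap X_F=S$, we have $\RG_{[S]}\sH^\lambda=\sH^\lambda[1/f]$. So (C3) gives $(\Gamma^\lambda\sG)_S=0$ for $\lambda\notin\Sigma+P+F_\CC$. For such $\lambda$ there are no nonzero morphisms from any $\tau^{-1}\sK_S$ to $(\sG(\lambda)_0)_S$. By (C1) the latter complex is then zero. Together with (C2) and \eqref{eq:sharp}, this shows that $\sG|_S$ is nonzero in only finitely many degrees.

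Filter by the real part of the linear form $v$ of \eqref{eq:sharp}. This exhibits $\sG|_{X_F}$ as a finite extension of its homogeneous pieces, with the $\sigma^{p_i}$, $i\in I_F$, acting by zero. By (C1) and Lemmas~\ref{lem:kash} and~\ref{lem:basic}(iii), each piece is a finite extension of shifts of complexes $\EDR_X(\sN)|_{X_F}$ with $\sN$ elementary of type $F$.

Let $\mathbf T$ be the triangulated category generated by the localizations $\sN[1/f]$ of elementary modules of type $F$. By Lemma~\ref{lem:one} the functor $\EDR_X(-)|_{X_F}$ is fully faithful on $\mathbf T$. Hence
\[
 \sG|_{X_F}\cong\EDR_X(\sM)|_{X_F}\qquad\text{for some }\sM\in\mathbf T .
\]
Germs of holonomic $\sD_W$-modules have finite length. By Lemma~\ref{lem:kash}, finite extensions of the modules $\sN[1/f]$ therefore form an abelian category in which every object has finite length. It contains the cohomology modules of $\sM$. We use a second induction, on their total length. If the length is zero, then $\sG$ vanishes outside $V\setminus S$ and the first induction applies.

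Otherwise choose a simple quotient of the top cohomology module. After a shift and a twist, $\sM$ lies in degrees $\le0$ and we have a morphism $\sM\to\sN[1/f]$ which is surjective on $H^0$. Here $\sN$ is a nonzero coherent $\sD_{Y_F}$-module without $f$-torsion which is holonomic on $S$.

\smallskip\noindent\emph{Step 2: the module $\sN$ is stratumwise holonomic.}
Fix a neighbourhood on which all of the above is defined and (C1)--(C3) hold. We verify the hypothesis of Proposition~\ref{prop:lattice} there. Let $\lambda\in F_\CC$.

For large $n$, condition (C3) and \eqref{eq:sharp} show that $\Gamma^{\lambda-np}\sG$ has zero costalk along every stratum in $\{f=0\}$. Thus $f$ is invertible on $\sH^{\lambda-np}$. It is also invertible on $\pf\sM(\lambda)$, which is holonomic by \eqref{eq:elem} and Lemma~\ref{lem:kash}. By Lemma~\ref{lem:basic}(i) the images of these two complexes under $\eDR$ have isomorphic restrictions to $X_F$. By \eqref{eq:open} the two complexes are isomorphic, and so
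\[
 \eDR(\pf\sM(\lambda))\cong\Gamma^{\lambda-np}\sG .
\]

Let $G\subsetneq F$ be a face, and suppose that $\lambda\notin\Sigma+L+G_\CC$. This excludes only countably many cosets of $G_\CC$. By (C2) the right-hand side vanishes on $S_G$. By Theorem~\ref{thm:DK} there is then no nonzero morphism, on any open set, from $\pf\sM(\lambda)$ to a holonomic module supported on $S_G$. On the other hand, $\pf\sM(\lambda)$ lies in degrees $\le0$, and its $H^0$ surjects onto $H^0\pf\sN(\lambda)[1/f]=\pf^F\sN(\lambda)[1/f]$. So this last module has no nonzero coherent quotient supported on $S_G$. Proposition~\ref{prop:lattice} now shows that $\sN$ is stratumwise holonomic on $Y_F$, and hence on $X$.

\smallskip\noindent\emph{Step 3: induction.}
By Theorem~\ref{thm:fin}, $\EDR_X(\sN)$ is constructible. By Lemma~\ref{lem:extend} the morphism $\sG|_{X_F}\to\EDR_X(\sN)|_{X_F}$ extends, for large $n$, to a morphism
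\[
 \sG(np)\to\EDR_X(\sN).
\]
Its fibre $\sG'$ is constructible and vanishes outside $V$. The restriction $\sG'|_{X_F}$ corresponds to the fibre of $\sM\to\sN[1/f]$, whose cohomology has smaller length. By induction $\sG'$ lies in the essential image. Hence so do $\sG(np)$ and its twist $\sG$. \qed

\end{document}
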